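\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,boxedminipage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{keythm}{Theorem 2}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\View}{\mathsf{View}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hw}{\widehat{w}}

\title{Distributed Algorithms Made Secure with Few Keys:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parter and Yogev proved that on a $2$-vertex connected network of diameter $D$ and maximum degree $\Delta$, every ``natural'' $r$-round \congest\ algorithm can be made perfectly private against a single semi-honest node, at a cost of $\tO(rD\cdot\poly(\Delta))$ rounds. Their proof builds private neighborhood trees from low-congestion cycle covers, schedules the trees by random delays, and composes many protocols for private simultaneous messages.

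We give a short, self-contained proof that uses none of these tools. The neighbors of each node need a random key that the node itself does not know, but \emph{different nodes do not need different keys}. We show that $\tO(D\Delta^2)$ keys serve the whole network, and that they can be handed out by repeated sweeps of one BFS tree. Given the keys, each gate of the algorithm becomes a private lookup in a table of four bits. The original compiler assumes a preprocessing stage, whereas our round bound covers the entire execution.
\end{abstract}

\section{Introduction}

A node that takes part in a distributed graph algorithm usually finds out more than its own output. When a sum is aggregated along a tree, for example, every inner node sees partial sums. Secure multi-party computation removes such leakage, but its general protocols \cite{BGW88,CCD88} are written for complete networks. Parter and Yogev \cite{PY19a} showed how to remove it on every $2$-vertex connected network with short messages, at an overhead that is linear in the diameter and polynomial in the maximum degree.

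The hard part of their proof is a routing problem. The neighbors of each node $u$ must agree on a secret that is hidden from $u$. These $n$ secrets travel on $n$ trees, which have to be shallow and have small overlap. The trees come from the low-congestion cycle cover theorem, whose proof is the subject of a separate paper \cite{PY19b}. This leads us to ask:
\begin{quote}
\centering\emph{Does a network of $n$ nodes really need $n$ different secrets?}
\end{quote}
It does not. So few secrets suffice that every edge can afford to carry all of them, and then no overlap has to be controlled.

\paragraph{The Security Notion.}
We use the notion of \cite{PY19a} unchanged. The adversary is any single node. It follows the protocol, knows the graph, and has unlimited computing power. Everything it sees must be exactly simulatable from the graph, its own input and its own output (Definition~\ref{def:privacy}).

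\subsection{Our Results}

We give a new proof of the main theorem of \cite{PY19a}. An algorithm is \emph{natural} if its states are short and its local computations take polynomial time.

\begin{theorem}[Secure Simulation, Informal]\label{thm:main}
On $2$-vertex connected graphs of diameter $D$ and maximum degree $\Delta$, every natural $r$-round algorithm can be simulated with perfect privacy in $\tO(rD\cdot\poly(\Delta))$ rounds.
\end{theorem}

Here $\tO$ suppresses factors polylogarithmic in the number of nodes $n$. Our bound holds in the worst case and assumes no preprocessing. We also recover the extension to algorithms that are not natural (Remark~\ref{rem:general}). The graph theory is confined to the following statement.

\begin{theorem}[Private Neighborhood Keys, Informal]\label{thm:keys}
In $\tO(LD\Delta^3)$ rounds one can distribute $\tO(D\Delta^2)$ random keys of $L$ bits so that, for every node $u$, some key reaches all neighbors of $u$ and stays hidden from $u$.
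\end{theorem}

This statement takes the place of the private neighborhood trees of \cite{PY19a}. We neither use nor reprove the existence of those trees.

\subsection{Applications to Known Algorithms}

The applications given in \cite{PY19a} carry over, now without the $\tO(n+D\Delta^2)$ rounds of preprocessing spent there. For instance, Luby's MIS algorithm \cite{Lub86}, run for $O(\log n)$ rounds, has a perfectly private version that takes $\tO(D\cdot\poly(\Delta))$ rounds in total.

\subsection{Related Work}

\paragraph{Secure Compilers.}
The proof in \cite{PY19a} applies the cycle cover theorem to $O(\log\Delta)$ auxiliary graphs. It then uses random-delay scheduling \cite{LMR94,Gha15}, private simultaneous messages \cite{FKN94,IK97} and a composition theorem \cite{KLR10}. We keep its general plan: the neighbors of a node share randomness that is hidden from it, the node holds its state under one-time pads, and the computation advances gate by gate. A sequel \cite{PY19c} constructs trees that are competitive with the best ones for the given graph, a refinement that we do not address. Dufoulon et al.\ \cite{DGN26} hide the topology as well, under computational assumptions. They also review later work on coalitions and on eavesdropped edges.

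\paragraph{Covering Families.}
The closest precedent for our key distribution is the broadcast algorithm of Hitron and Parter \cite{HP21}. It floods a message over subgraphs defined by hashing identifiers, so that some subgraph contains a given path and omits a given faulty edge. Such families are due to Weimann and Yuster \cite{WY13} and, in deterministic form, to Karthik and Parter \cite{KP24}. Our polynomial hashing is the classical construction of cover-free families \cite{KS64,EFF85}, which Linial \cite{Lin92} used for coloring. Cutting a detour into a few paths of a BFS tree is also standard; see, e.g., \cite{HP21}.

\paragraph{Computing on Masked Bits.}
Evaluating circuits on masked wires, and doing so with masked truth tables, are known techniques \cite{Bea91,IKMOP13}. Our table lookup is the basic two-server private information retrieval scheme of Chor et al.\ \cite{CGKS98}, with a common pad on the two replies as in Gertner et al.\ \cite{GIKM00}.

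\paragraph{How Our Approach Differs.}
We add two observations. First, many nodes can safely use the same key. Second, hashing is needed only inside one BFS layer, which a suitable detour meets at most twice. The second observation keeps the number of keys linear in $D$. By comparison, the family used in \cite{HP21} hashes along whole paths and has $\tO(D^2)$ members.

\section{Our Approach and Techniques}

\paragraph{From Security to Keys.}
Suppose that every node $u$ has a key that is known to its neighbors but not to $u$. We let $u$ hold each bit of its computation masked by a separate bit of this key. A bit moves to a neighbor by putting on the receiver's mask and then taking off the sender's. To evaluate a gate, $u$ reads one entry of its masked truth table from two neighbors, neither of which learns which entry was read. Until its output is unmasked, $u$ sees only fresh random bits. This remains true if $u$ is given all the other keys, and it does not matter who else uses the key of $u$.

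\paragraph{Constructing the Keys.}
A set $S$ of nodes can share a key if that key can reach their neighbors without entering $S$. We take $S$ inside one BFS layer. The detours around a node $u$ use at most $2\Delta$ nodes of its layer, so $u$ only needs a set that contains it and misses those nodes. A fixed family of $\tO(\Delta^2)$ sets per layer always has such a member. Each detour consists of at most $\Delta$ tree paths, so $\Delta$ sweeps of the tree deliver the keys. The nodes never compute the detours, which appear only in the analysis.

\section{Preliminaries}

\paragraph{The Communication Model.}
The network $G$ has $n\ge3$ nodes and is \emph{$2$-vertex connected}: $G-u$ is connected for every node $u$. In particular, the set $\Gamma(u)$ of neighbors of $u$ has at least two elements. Nodes have distinct identifiers of $\ell=O(\log n)$ bits. We regard identifiers and port numbers as part of $G$. In one round of the \congest\ model, $O(\log n)$ bits may cross each edge in each direction, and local computation is free.

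We use one textbook routine \cite{Pel00}. In $O(D)$ rounds the nodes can deterministically elect a root, build a BFS tree $T$ from it, learn their depths, learn $n$, $\Delta$ and the height $h\le D$ of $T$, and agree on the round in which to continue.

\paragraph{Natural Algorithms.}
As in \cite{PY19a}, an $r$-round algorithm $\A$ is given by functions $f_1,\dots,f_r$ that are common to all nodes. In round $i$, a node applies $f_i$ to its state, its incoming messages and fresh random bits, and obtains its next state and its outgoing messages. The first state of $u$ consists of its identifier and its input $x_u$, and the last state is its output. The algorithm is \emph{natural} if states have at most $\Delta\cdot\mathsf{polylog}(n)$ bits and the $f_i$ are computable in time $\poly(\Delta,\log n)$.

\paragraph{Secure Computation.}
For inputs $X=(x_u)_u$, let $\A_u(G,X)$ be the random output of $u$, and let $\A(G,X)$ be the tuple of all outputs. The \emph{view} $\View^{\A}_u(G,X)$ consists of the input of $u$, its random choices and the messages it receives. These determine the memory of $u$ at all times. We write $\equiv$ for equality of distributions.

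\begin{definition}[Perfect Privacy \cite{PY19a}]\label{def:privacy}
An algorithm $\A'$ \emph{simulates $\A$ with perfect privacy} if every node $u$ has a randomized simulator $\Sim$ such that, for all $X$,
\[
\A'(G,X)\equiv\A(G,X)
\qquad\text{and}\qquad
\View^{\A'}_u(G,X)\equiv\Sim\bigl(G,x_u,\A_u(G,X)\bigr).
\]
\end{definition}

\section{Private Neighborhood Keys}

\begin{keythm}
Let $G$ be $2$-vertex connected and let $L\ge1$. There is an algorithm with $O(LD\Delta^3\log^2 n)$ rounds that draws $O(D\Delta^2\log^2 n)$ independent uniform keys $K_j\in\bit^L$ and assigns to each node $u$ an index $j(u)$, depending only on $G$, such that:
\begin{enumerate}
\item[(K1)] every neighbor of $u$ learns $j(u)$ and $K_{j(u)}$;
\item[(K2)] the view of $u$ is a function of $G$ and the keys $K_j$ with $j\ne j(u)$.
\end{enumerate}
\end{keythm}

\begin{proof}
Build the BFS tree $T$, and let every node tell its neighbors its identifier and depth. Each depth $i$ gets a \emph{source} $s_i$ whose own depth is not $i$: for $i\ge1$ it is the root, and $s_0$ is the first neighbor of the root.

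\begin{claim}[Detours]\label{cl:detour}
Let $u$ have depth $i$ and let $v\in\Gamma(u)$. There is a path $P(u,v)$ from $s_i$ to $v$ in $G-u$ that consists of at most $\Delta$ paths of $T$ joined by single edges, and that has at most two nodes of depth $i$.
\end{claim}

\begin{proof}
The forest $T-u$ has at most $\Delta$ components. Extend it to a spanning tree of the connected graph $G-u$, and let $P(u,v)$ be the path from $s_i$ to $v$ in that tree. Each component is a subtree, so the path meets it in a single subpath or not at all. The nodes of depth $i$ other than $u$ all lie in the component of the root. A path of $T$ first ascends and then descends, so it contains at most two of them.
\end{proof}

\paragraph{The Keys.}
Let $p$ be the least prime above $2\Delta\ell$. By Bertrand's postulate, $p\le4\Delta\ell$. Let $q_u$ be the polynomial over $\F_p$, of degree less than $\ell$, whose coefficients are the bits of the identifier of $u$. For each of the $k=(h+1)p^2$ triples $j=(i,a,b)\in\{0,\dots,h\}\times\F_p\times\F_p$, put
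\[
S_j=\{u:\ u\text{ has depth } i \text{ and } q_u(a)=b\}.
\]
The source $s_i$, which is not in $S_j$, draws the key $K_j$.

\begin{claim}[Separation]\label{cl:sep}
Every node $u$ lies in a set $S_j$ that is disjoint from all the paths $P(u,v)$, $v\in\Gamma(u)$.
\end{claim}

\begin{proof}
Let $i$ be the depth of $u$. Together the paths contain at most $2\Delta$ nodes $u'$ of depth $i$, all different from $u$. Each polynomial $q_{u'}-q_u$ is nonzero and so has fewer than $\ell$ roots. Since $p>2\Delta\ell$, some $a\in\F_p$ is a root of none of them. Take $j=(i,a,q_u(a))$.
\end{proof}

\paragraph{Spreading One Key.}
To \emph{offer} $K_j$ to a neighbor means to send it, provided that the sender holds $K_j$ and the neighbor is not in $S_j$. This takes one \emph{step} of $L$ rounds. A \emph{sweep} consists of three passes.
\begin{enumerate}
\item \emph{Up.} For $d=h,\dots,1$ in turn, the nodes of depth $d$ offer $K_j$ to their parents.
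\item \emph{Down.} For $d=0,\dots,h-1$ in turn, the nodes of depth $d$ offer $K_j$ to their children.
\item \emph{Across.} All nodes offer $K_j$ to all their neighbors.
\end{enumerate}
One sweep carries $K_j$ along any path of $T$ followed by one more edge, as long as this route starts at a holder of $K_j$ and avoids $S_j$. We perform $\Delta$ sweeps. By Claims~\ref{cl:detour} and~\ref{cl:sep}, every node $u$ then has an index $j$ such that $u\in S_j$ and all neighbors of $u$ hold $K_j$.

\paragraph{Spreading All Keys.}
During a pass, each edge is scheduled in at most one step, and this step is the same for all keys. We therefore run each pass for all $k$ keys together, starting them one step apart. No two keys meet on an edge, and the pass ends within $h+k$ steps. The total number of rounds is at most $3\Delta(h+k)L=O(LD\Delta^3\log^2n)$.

\paragraph{Choosing the Index.}
A node $u$ lies in exactly $p$ of the sets. Each neighbor tells $u$, using $p$ bits, which of the corresponding keys it holds. Then $u$ announces as $j(u)$ the first of these indices whose key all its neighbors hold. This gives (K1).

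Who sends which key to whom, and when, depends only on $G$. So do all messages other than the keys, and hence so does $j(u)$. As $u\in S_{j(u)}$, the node $u$ neither draws nor receives $K_{j(u)}$. This gives (K2).
\end{proof}

Adjacent nodes $u,v$ have $j(u)\ne j(v)$, because $u$ holds $K_{j(v)}$ and does not hold $K_{j(u)}$.

\section{Secure Simulation via Private Neighborhood Keys}

\begin{mainthm}
For every natural $r$-round algorithm $\A$ there is a \congest\ algorithm $\A'$ with the following property. On every $2$-vertex connected graph with $n$ nodes, diameter $D$ and maximum degree $\Delta$, it simulates $\A$ with perfect privacy in $\tO(rD\cdot\poly(\Delta))$ rounds, with no preprocessing.
\end{mainthm}

\subsection{The Algorithm as a Circuit}

Fix an encoding of states and messages, including the empty message, by strings of fixed length. Since $\A$ is natural, each $f_i$ has a Boolean circuit of size $\poly(\Delta,\log n)$ with two-input gates. Give every node a copy of these $r$ circuits, numbered in order of evaluation, and feed constants to unused ports. Then $\A$ becomes one circuit in which every node \emph{owns} $t=r\cdot\poly(\Delta,\log n)$ wires, numbered $1,\dots,t$. We use the same letter for a wire and its value. A wire $w$ of $u$ is of one of four kinds:
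\begin{itemize}
\item an \emph{input wire} carries a bit of $x_u$, a bit of the identifier of $u$, or a constant;
\item a \emph{coin wire} carries a fresh uniform bit;
\item a \emph{message wire} copies a lower-numbered wire $w_0$ of a neighbor of $u$;
\item a \emph{gate wire} carries $g(w_1,w_2)$, for a fixed $g\colon\bit^2\to\bit$ and lower-numbered wires $w_1,w_2$ of $u$.
\end{itemize}
The \emph{output wires} of $u$ are those that encode its last state. All nodes use the same circuits. Hence, after exchanging port numbers, every node knows the gates of its neighbors and which wires are copied over its edges.

\subsection{The Secure Algorithm}

Run the algorithm of Theorem~\ref{thm:keys} with $L=2t$. Read $K_{j(u)}$ as $t$ pairs of bits $(\mu_w,\rho_w)$, one for each wire $w$ of $u$, except that we set $\mu_w=0$ on input wires. We call $\mu_w$ the \emph{mask} of $w$. By (K1), all neighbors of $u$ know these bits. Each node also appoints its first two neighbors as its \emph{helpers}.

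The nodes now follow Figure~\ref{fig:alg}. It maintains the invariant that the owner of a wire $w$ holds
\begin{equation}\label{eq:inv}
\hw=w\oplus\mu_w .
\end{equation}
For a gate wire $w=g(w_1,w_2)$ and a set $Q\subseteq\bit^2$, define
\[
F_w(Q)=\bigoplus_{(b_1,b_2)\in Q}\Bigl(g(b_1\oplus\mu_{w_1},\,b_2\oplus\mu_{w_2})\oplus\mu_w\Bigr).
\]
This is the XOR of the entries of the masked truth table that $Q$ selects. It involves only masks of the owner of $w$, so both helpers can compute it. We write $\triangle$ for symmetric difference.

\begin{figure}[ht]
\begin{boxedminipage}{\textwidth}
For $\tau=1,\dots,t$, every node $u$ handles its wire $w$ with number $\tau$ as follows.
\begin{itemize}
\item \textbf{Input.} $u$ sets $\hw=w$.
\item \textbf{Coin.} $u$ draws $\hw$ uniformly. The value of the coin is defined to be $w=\hw\oplus\mu_w$.
\item \textbf{Message.} The owner of $w_0$ sends $\hw_0\oplus\mu_w$ to $u$, which XORs it with $\mu_{w_0}$ to get $\hw$.
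\item \textbf{Gate.} $u$ draws a uniform subset $Q_w\subseteq\bit^2$. It sends $Q^1_w=Q_w$ to helper~$1$ and $Q^2_w=Q_w\,\triangle\,\{(\hw_1,\hw_2)\}$ to helper~$2$. Helper $e$ replies with $R^e_w=F_w(Q^e_w)\oplus\rho_w$, and $u$ sets $\hw=R^1_w\oplus R^2_w$.
\end{itemize}
Finally, for each output wire $w$ of $u$, helper~$1$ sends $\mu_w$ to $u$, and $u$ outputs $\hw\oplus\mu_w$.
\end{boxedminipage}
\caption{The algorithm $\A'$ after the keys have been distributed.}
\label{fig:alg}
\end{figure}

\paragraph{Correctness.}
We verify \eqref{eq:inv} by induction on $\tau$. It holds by definition for input and coin wires. For a message wire, $\hw=\hw_0\oplus\mu_w\oplus\mu_{w_0}=w_0\oplus\mu_w$. For a gate wire, the pad $\rho_w$ and all table entries but one cancel, leaving
\[
R^1_w\oplus R^2_w=F_w\bigl(\{(\hw_1,\hw_2)\}\bigr)=g(w_1,w_2)\oplus\mu_w .
\]
For every choice of the keys and the sets $Q_w$, the coin values $\hw\oplus\mu_w$ are independent and uniform, because the drawn bits $\hw$ are. Thus the circuit is evaluated on correctly distributed coins, and $\A'(G,X)\equiv\A(G,X)$. This also shows that \emph{the coin values are independent of the keys and the sets $Q_w$}.

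\paragraph{Round Complexity.}
For each $\tau$, an edge carries $O(1)$ bits on behalf of each endpoint, and two rounds suffice. So Figure~\ref{fig:alg} takes $O(t)$ rounds. Together with the key distribution, $\A'$ takes
\[
O(tD\Delta^3\log^2n)=\tO(rD\cdot\poly(\Delta))\quad\text{rounds}.
\]

\begin{remark}[General Algorithms]\label{rem:general}
Naturalness serves only to bound $t$. If each $f_i$ has a circuit with at most $c$ wires, then $t=O(rc)$ and $\A'$ takes $O(rcD\Delta^3\log^2n)$ rounds.
\end{remark}

\paragraph{Security.}
Fix the inputs $X$ and a node $u$, and condition on the values of all coin wires in the network. This fixes the value of every wire, and in particular the output $y$ of $u$. As noted above, the keys and the sets $Q_w$ remain independent and uniform. Let $Z$ be the following list:
\begin{enumerate}
\item[(a)] the keys $K_j$ with $j\ne j(u)$, which include $K_{j(v)}$ for every $v\in\Gamma(u)$;
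\item[(b)] the bit $\hw$, for each non-input wire $w$ of $u$;
\item[(c)] the set $Q_w$ and the reply $R^1_w$, for each gate wire $w$ of $u$;
\item[(d)] the set $Q^e_w$ sent to $u$, for each gate wire $w$ of a node that $u$ helps.
\end{enumerate}
The format of $Z$ depends only on $G$, $u$ and $\A$.

\begin{claim}\label{cl:uniform}
The list $Z$ is uniformly distributed.
\end{claim}

\begin{proof}
Reveal the independent uniform variables in this order: the keys in (a), the masks $\mu_w$ of the non-input wires of $u$, the sets $Q_w$ of $u$, the pads $\rho_w$ of $u$, and the sets $Q_w$ of the nodes that $u$ helps. It suffices to check that each entry of $Z$ is a separate one of these variables, shifted by a quantity that the earlier variables determine.

The keys in (a) and the sets in (c) are not shifted. In (b), we have $\hw=\mu_w\oplus w$ with $w$ fixed. In (c), we have $R^1_w=\rho_w\oplus F_w(Q_w)$, and $F_w$ depends only on the masks of $u$. In (d), the two helpers are distinct, so $u$ receives just one of $Q_w$ and $Q_w\,\triangle\,\{(\hw_1,\hw_2)\}$. By \eqref{eq:inv}, the pair $(\hw_1,\hw_2)$ is determined by the key of a neighbor of $u$, which is in (a).
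\end{proof}

\begin{claim}\label{cl:view}
The view of $u$ equals $\Phi(G,x_u,y,Z)$, for a function $\Phi$ that depends neither on $X$ nor on the coin values.
\end{claim}

\begin{proof}
By (K2), what $u$ sees before Figure~\ref{fig:alg} begins is determined by $G$, $x_u$ and (a). The bits $\hw$ of all its wires are given by $G$, $x_u$ and (b). Its random choices in Figure~\ref{fig:alg} appear in (b) and (c). It receives the following messages there:
\begin{itemize}
\item as a helper, the sets in (d);
\item for a gate wire $w$, the reply $R^1_w$ in (c) and the reply $R^2_w=R^1_w\oplus\hw$;
\item for a message wire $w$, the bit $\hw\oplus\mu_{w_0}$, where the neighbor's mask $\mu_{w_0}$ is determined by (a);
\item for an output wire $w$, the bit $\mu_w=\hw\oplus w$, where $w$ is determined by $y$.\qedhere
\end{itemize}
\end{proof}

The simulator $\Sim(G,x_u,y)$ draws $Z$ uniformly and returns $\Phi(G,x_u,y,Z)$. By Claims~\ref{cl:uniform} and~\ref{cl:view}, for every choice of the coin values it produces exactly the conditional distribution of the view of $u$. Averaging over the coin values gives
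\[
\View^{\A'}_u(G,X)\equiv\Sim\bigl(G,x_u,\A_u(G,X)\bigr),
\]
which completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
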